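\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\title[Compact Toeplitz operators and removable boundary points]{Compact Toeplitz
operators and removable boundary points of pseudoconvex domains in $\mathbb{C}^n$}
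\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every bounded pseudoconvex domain $\Omega\subset\mathbb{C}^n$ and every
plurisubharmonic function $\psi$, we determine the symbols
$\phi\in C(\overline{\Omega})$ whose Toeplitz operator is compact on
$A^2(\Omega,e^{-\psi})$. No boundary regularity is assumed. The symbol has to vanish
at all boundary points that are not removable; in the unweighted case, these are the
points near which the complement of $\Omega$ is not pluripolar. If $p$ is such a point
and $\Omega\subset B(p,R)$, then for $r\leq R$ the Toeplitz operator whose symbol is the
characteristic function of $B(p,r)$ has essential norm at least $(r/R)^{2n-2}$, and
this bound is attained. We also prove a converse for arbitrary bounded domains.
\end{abstract}
\maketitle

On the Bergman space of the unit disc, a Toeplitz operator with a symbol continuous on
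the closed disc is compact exactly when the symbol is zero on the circle. Vanishing on
the boundary remains sufficient on every bounded domain. Rodriguez and
\c{S}ahuto\u{g}lu \cite[Question 1]{RS} asked about necessity.

\begin{question}\label{Q1}
On a given bounded domain $\D\subset\C^n$, must every $\phi\in C(\Dc)$ for which
$T_\phi$ is compact on $A^2(\D)$ vanish on $b\D$?
\end{question}

For $n=1$, Axler, Conway, and McDonald \cite{ACM} gave a complete answer in terms of
logarithmic capacity. For $n\geq 2$, positive answers were obtained for strongly
pseudoconvex domains by Arazy and Engli\v{s}, for the polydisc by Le, and for a class of
smooth pseudoconvex domains by \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu; see \cite{RS}
for references. The most general result known to us is \cite[Theorem 1]{RS}. It gives a
positive answer on bounded pseudoconvex domains with Lipschitz boundary, also for weights
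that are nonnegative powers of a defining function. In a related direction, Chen, Ouyang,
and Tang \cite{COT} recently estimated essential norms of positive Toeplitz operators on
domains with bounded intrinsic geometry.

The proof in \cite{RS} uses the Lipschitz condition to show that the normalized Bergman
kernels tend weakly to zero at the boundary, which is false on general pseudoconvex
domains. We work instead with division by the coordinate functions. This settles the
problem for all bounded pseudoconvex domains and all plurisubharmonic weights, and it
leads to a sharp quantitative statement.

\section{Main Results}

Plurisubharmonic functions are understood not to be identically $-\infty$. Let
$h:\D\to(0,\infty]$ be measurable, finite almost everywhere, and locally bounded away
from zero. The holomorphic functions in $L^2(\D,h\,dV)$ form a closed subspace
$A^2(\D,h)$; let $P$ be the orthogonal projection onto it. For $\phi\in L^\infty(\D)$ we
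write $M_\phi:A^2(\D,h)\to L^2(\D,h\,dV)$ for multiplication by $\phi$, and
$T_\phi=PM_\phi$. The essential norm $\|T\|_e$ is the distance from $T$ to the compact
operators, and $\one_S$ is the characteristic function of $S$.

\begin{definition}
Let $\psi$ be plurisubharmonic on $\D$. A point $p\in b\D$ is \emph{$\psi$-removable} if
there is a ball $U$ centered at $p$ such that $U\setminus\D$ is pluripolar and
\[\psi=u+\log|g|^2\quad\text{on } U\cap\D\]
for some $u$ plurisubharmonic on $U$ and some $g\in\Ol(U\cap\D)$. The boundary points
that are not $\psi$-removable form a closed set, which we denote by $b_\psi\D$.
\end{definition}

\begin{theorem}\label{ThmMain}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain, let $\psi$ be plurisubharmonic on
$\D$, and let $h$ be a weight with $C^{-1}e^{-\psi}\leq h\leq Ce^{-\psi}$ for some
constant $C$. For $\phi\in C(\Dc)$ the following are equivalent:
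\begin{itemize}
\item[i.] $T_\phi$ is compact on $A^2(\D,h)$,
\item[ii.] $M_\phi$ is compact on $A^2(\D,h)$,
\item[iii.] $\phi=0$ on $b_\psi\D$.
\end{itemize}
\end{theorem}

Pluripolar sets have no interior. So if $\D$ is the interior of its closure, then
$b_\psi\D=b\D$ for every $\psi$. Since $-\log\delta$ is plurisubharmonic, where $\delta$
is the distance to $b\D$, this case already contains \cite[Theorem 1]{RS}. On general
domains the answer for a power of $\delta$ depends on whether the exponent is zero.

\begin{corollary}\label{CorDist}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain and $\phi\in C(\Dc)$.
\begin{itemize}
\item[i.] $T_\phi$ is compact on $A^2(\D)$ if and only if every $p\in b\D$ with
$\phi(p)\neq0$ has a neighborhood $U$ such that $U\setminus\D$ is pluripolar.
\item[ii.] Let $\kappa>0$. Then $T_\phi$ is compact on $A^2(\D,\delta^\kappa)$ if and only
if every $p\in b\D$ with $\phi(p)\neq0$ has a neighborhood $U$ such that $U\setminus\D$ is
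the zero set of a holomorphic function on $U$.
\end{itemize}
\end{corollary}

Theorem \ref{ThmMain} will be deduced from the following dichotomy. The lower bound in it
depends neither on the weight nor on the shape of the boundary.

\begin{theorem}\label{ThmSharp}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain, let $\psi$ be plurisubharmonic on
$\D$, and let $p\in b\D$. Suppose that $\D\subset B(p,R)$. The following hold on
$A^2(\D,e^{-\psi})$.
\begin{itemize}
\item[i.] If $p$ is $\psi$-removable, then $T_{\one_{B(p,r)}}$ is compact for all small $r>0$.
\item[ii.] If $p$ is not $\psi$-removable, then
\[\big\|T_{\one_{B(p,r)}}\big\|_e\geq\Big(\frac rR\Big)^{2n-2}\quad\text{for }0<r\leq R.\]
\end{itemize}
\end{theorem}

The last theorem does not assume pseudoconvexity. We call $\D$ \emph{locally connected at
the boundary} if each boundary point has arbitrarily small neighborhoods $W$ with
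$W\cap\D$ connected. This holds whenever $\D$ is locally the region on one side of the
graph of a continuous function.

\begin{theorem}\label{ThmConverse}
For a bounded domain $\D\subset\C^n$ the following are equivalent:
\begin{itemize}
\item[i.] $\D$ is pseudoconvex, and no boundary point has a neighborhood $U$ with
$U\setminus\D$ pluripolar,
\item[ii.] for every ball $U\not\subset\D$ and every component $V$ of $U\cap\D$, the
operator $T_{\one_V}$ is not compact on $A^2(\D)$.
\end{itemize}
If $\D$ is locally connected at the boundary, then these conditions hold if and only if
Question \ref{Q1} has a positive answer on $\D$.
\end{theorem}

By a theorem of Pflug and Zwonek \cite[Theorem 2]{PZ}, condition i.\ says that $\D$ is an
$L^2_h$-domain of holomorphy. The first example below shows that Theorem \ref{ThmSharp} is
sharp for every $r$ when $n\geq 2$; for $n=1$ equality always holds. The second
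illustrates Corollary \ref{CorDist}.

\begin{example}
Let $\D=\{z\in\ball_n:|z_1|<|z_2|\}$, where $\ball_n$ is the unit ball, and take $\psi=0$,
$p=0$, $R=1$. The monomials $z^\alpha$ with $\alpha_j\geq0$ for $j\neq2$ and
$\alpha_1+\alpha_2\geq-1$ form an orthogonal basis of $A^2(\D)$. Since
$\D\cap B(0,r)=r\D$, a monomial of degree $d$ is an eigenvector of $T_{\one_{B(0,r)}}$ with
eigenvalue $r^{2d+2n}$. The least degree is $-1$, and it occurs infinitely often. Thus the
essential norm equals $r^{2n-2}$.
\end{example}

\begin{example}
Let $\D=\disk\setminus K$, where $K$ is a compact polar subset of the unit disc $\disk$.
Then $T_\phi$ is compact on $A^2(\D)$ exactly when $\phi=0$ on $b\disk$. On
$A^2(\D,\delta^\kappa)$ with $\kappa>0$, the symbol must also vanish at the accumulation
points of $K$.
\end{example}

The next two examples show that the theorems depend on the global hypotheses, and not only
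on the domain and the weight near the boundary point.

\begin{example}\label{ExNonPsc}
Let $\D=\ball_2\cup\{(z,w):|z|<1,\ 1/2<|w|<1\}$, which is not pseudoconvex. In the
orthogonal basis $\{z^jw^k\}_{j,k\geq0}$ the operator $T_{\one_{\ball_2}}$ is diagonal, with
eigenvalues at most
\[\frac43\cdot\frac{(j+1)!\,(k+1)!}{(j+k+2)!}\leq\frac{4}{3(j+k+2)}.\]
Hence $T_\phi$ is compact for every bounded $\phi$ supported in $\{|w|<1/2\}$. Yet $(1,0)$
is a strongly pseudoconvex boundary point, and $\log(1-z)\in A^2(\D)$ is unbounded there.
\end{example}

\begin{example}
On $\disk^2$ take the continuous weight $h=1-|z|^2+\max\{|w|-1/2,0\}$. The operator
$T_{\one_{\{|w|<1/2\}}}$ has the eigenvectors $z^jw^k$, with eigenvalues at most
$C4^{-k}/(j+2)$. So it is compact, although $-\log h$ is plurisubharmonic on $\{|w|<1/2\}$.
\end{example}

Boundedness cannot be omitted either, since Yuan \cite{Yuan} has constructed a
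pseudoconvex domain with a one dimensional Bergman space. We do not describe all symbols of
compact Toeplitz operators on non-pseudoconvex domains; by Example \ref{ExNonPsc},
holomorphic extension alone does not determine them. Nor do we treat negative powers of
$\delta$.

Section \ref{SecBackground} collects the results we quote and the
$\dbar$-estimates we need. Theorems \ref{ThmMain} and \ref{ThmSharp} and Corollary
\ref{CorDist} are proved in Section \ref{SecMain}, and Theorem \ref{ThmConverse} in
Section \ref{SecConverse}.

\section{Background}\label{SecBackground}

In this section and the next, $\D$ is a bounded pseudoconvex domain, $\psi$ is
plurisubharmonic on $\D$, and $\Hs=A^2(\D,e^{-\psi})$. For functions and forms we write
\[\|f\|^2=\int_\D|f|^2e^{-\psi}dV,\qquad \|f\|_S=\|\one_Sf\|.\]
For $\lambda\in\C^n$ we define the bounded operator
\[Z_\lambda:\Hs^n\to\Hs,\qquad Z_\lambda(h_1,\ldots,h_n)=\sum_{i=1}^n(z_i-\lambda_i)h_i.\]
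We use the following known results.

\begin{itemize}
\item[(A)] (Ohsawa--Takegoshi \cite{OT}.) Let $\tau$ be plurisubharmonic on a bounded
pseudoconvex domain $G$, and let $L$ be an affine complex subspace, possibly a point. Every
$f\in\Ol(G\cap L)$ has an extension $F\in\Ol(G)$ with
$\int_G|F|^2e^{-\tau}\leq C\int_{G\cap L}|f|^2e^{-\tau}$. The constant depends only on the
dimension and the diameter of $G$. We may use the convention $0\cdot\infty=0$, as one sees
by applying the theorem to $\max\{\tau,-j\}$ and letting $j\to\infty$. In particular,
$\Hs\neq\{0\}$.
\item[(B)] (A case of Skoda's division theorem \cite{Sk}.) Let $\lambda\in\C^n$. If
$f\in\Ol(\D)$ and $\int_\D|f|^2|z-\lambda|^{-2(n-1)\alpha-2}e^{-\psi}dV<\infty$ for some
$\alpha>1$, then $f$ is in the range of $Z_\lambda$.
\item[(C)] (Sadullaev--Chirka \cite[Theorem 1]{SC}.) Let $f$ be holomorphic on a polydisc
$P'\times P_n\subset\C^{n-1}\times\C$. Suppose that for each $z'$ in a non-pluripolar subset
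of $P'$, the function $f(z',\cdot)$ extends holomorphically to the complement of a closed
polar subset of $\C$. Then $f$ extends holomorphically to $(P'\times\C)\setminus S$ for some
relatively closed pluripolar set $S$.
\end{itemize}
We also use the classical facts that closed pluripolar sets are removable for locally
square integrable holomorphic functions, and for plurisubharmonic functions that are
bounded above.

The first lemma is the argument of \cite[Lemma 2]{RS}.

\begin{lemma}\label{LemMult}
For $\phi\in C(\Dc)$, the operator $T_\phi$ is compact on $A^2(\D,h)$ if and only if
$M_\phi$ is.
\end{lemma}

\begin{proof}
If $T_\phi$ is compact, so is $T_{\zb^K\phi z^L}=T_{z^K}^*T_\phi T_{z^L}$ for all
multi-indices $K,L$. Approximating $\overline\phi$ uniformly by polynomials in $z$ and
$\zb$, we find that $T_{|\phi|^2}=M_\phi^*M_\phi$ is compact. The converse is clear.
\end{proof}

Our weights need not be locally integrable, so Montel's theorem has to be supplemented.

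\begin{lemma}\label{LemLocal}
Let $u$ be plurisubharmonic on a domain $W$. Let $f_j\in\Ol(W)$ tend to zero locally
uniformly, with each $|f_j|^2e^{-u}$ locally integrable. Then
$\int_K|f_j|^2e^{-u}dV\to0$ for every compact $K\subset W$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal I$ of holomorphic germs $f$ with $|f|^2e^{-u}$ locally integrable is
coherent \cite{Nadel}. On a small ball $B$ about a given point it is generated by sections
$s_1,\ldots,s_m$. By Cartan's Theorem B, the map $(a_k)\mapsto\sum a_ks_k$ sends $\Ol(B)^m$
onto $\mathcal I(B)$, which is a closed subspace of $\Ol(B)$. By the open mapping theorem we
can write $f_j=\sum_ka_{jk}s_k$ with $a_{jk}\to0$ locally uniformly as $j\to\infty$. The
lemma follows because each $|s_k|^2e^{-u}$ is locally integrable.
\end{proof}

Next is a form of the standard twisted $\dbar$-estimate. It matters here that $-a$ need not
be plurisubharmonic when $q\geq2$.

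\begin{lemma}\label{LemTwist}
Let $1\leq q\leq n$, and let $a,b$ be positive smooth functions on $\D$. Suppose that the
sum of any $q$ eigenvalues of the complex Hessian of $-a$ is at least $b$, and that
$|\partial a|^2:=\sum_j|\partial a/\partial z_j|^2\leq Aab$ for a constant $A$. Then for
every $\dbar$-closed $(0,q)$-form $\alpha$ with $\|\alpha/\sqrt b\|<\infty$ there is $v$ with
\[\dbar v=\alpha,\qquad\|v/\sqrt a\|^2\leq(2+4A)\|\alpha/\sqrt b\|^2.\]
\end{lemma}

\begin{proof}
First let $\D$ have smooth boundary, with $\psi$, $\log a$, and $\log b$ smooth on $\Dc$.
The twisted Kohn--Morrey--H\"ormander formula and the density lemma
\cite[Propositions 2.4 and 2.3]{Straube} give
\[\|\sqrt b\,w\|^2\leq\|\sqrt a\,\dbar w\|^2+\|\sqrt a\,\dbar^*_\psi w\|^2
+2\int_\D|\partial a||w||\dbar^*_\psi w|e^{-\psi}dV\]
for $(0,q)$-forms $w$ in the domains of $\dbar$ and $\dbar^*_\psi$. The last term is at most
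$\frac12\|\sqrt b\,w\|^2+2A\|\sqrt a\,\dbar_\psi^*w\|^2$. Given $w$ in the domain of
$\dbar^*_\psi$, let $w_1$ be its orthogonal projection onto $\ker\dbar$. Then
$\dbar^*_\psi w_1=\dbar^*_\psi w$, so
\[|\langle\alpha,w\rangle|^2=|\langle\alpha,w_1\rangle|^2
\leq(2+4A)\|\alpha/\sqrt b\|^2\|\sqrt a\,\dbar^*_\psi w\|^2.\]
The Hahn--Banach theorem now yields $v$.

In general, exhaust $\D$ by smooth strongly pseudoconvex domains $\D_\nu\Subset\D$, and take
smooth plurisubharmonic functions $\psi_\nu$ near $\Dc_\nu$ that decrease to $\psi$. A
subsequence of the solutions for $(\D_\nu,\psi_\nu)$ converges weakly in $L^2_{loc}$. The
limit satisfies the estimate by monotone convergence.
\end{proof}

\begin{lemma}\label{LemSolve}
Suppose that $\D\subset\ball_n$. Let $0<\ep<1$, $0<r\leq1$, and
$\rho=(|z|^2+r^2)^{1/2}$. There is $C=C(n,\ep)$ with the following properties.
\begin{itemize}
\item[i.] If $\alpha$ is a $\dbar$-closed $(0,q)$-form with $\|\alpha\|<\infty$, then
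$\dbar v=\alpha$ has a solution with
\[\|\rho^{q-1-\ep}v\|\leq C\|\rho^{q-\ep}\alpha\|\quad\text{if }q\geq2,\qquad
\|v\|\leq C\|\rho^{1-\ep}\alpha\|\quad\text{if }q=1.\]
\item[ii.] Let $\alpha_j$ be $(0,n)$-forms with $\sup_j\|\alpha_j\|<\infty$ and
$\|\alpha_j\|_K\to0$ for every compact $K\subset\D$. Then the solutions of
$\dbar v_j=\alpha_j$ of minimal norm satisfy $\|v_j\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $q\geq2$ put $m=q-1-\ep>0$ and $a=\rho^{-2m}$. The complex Hessian of $-a$ is
\[m\rho^{-2m-2}\big(\delta_{jk}-(m+1)\zb_jz_k/\rho^2\big).\]
As $q-(m+1)=\ep$, Lemma \ref{LemTwist} applies with $b=m\ep\rho^{-2m-2}$ and $A=m/\ep$. For
$q=1$ it applies with $a=4-\rho^{2\ep}$, $b=\ep^2\rho^{2\ep-2}$, and $A=1$. This proves i.

For ii.\ fix $M>0$. Let $\theta\in C^\infty(\D)$ satisfy $0\leq\theta\leq1$, with $\theta=1$
outside a compact set $K\subset\D$. Let $w$ be the convolution of $4M\theta\one_\D$ with the
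fundamental solution of the Laplacian. Then $w$ is smooth on $\D$, and the trace of its
complex Hessian is $M\theta$. The fundamental solution and its gradient are locally
integrable. So if we choose $\theta$ with support of sufficiently small measure, then
$|w|\leq1$ and $|\partial w|\leq1$ on $\D$. Lemma \ref{LemTwist} with $a=3-|z|^2-w$,
$b=n+M\theta$, and $A=4$ gives
\[\|v_j\|^2\leq72\big(\|\alpha_j\|_K^2+M^{-1}\|\alpha_j\|^2\big).\]
Let $j\to\infty$ and then $M\to\infty$.
\end{proof}

With $r=1$, part i.\ is H\"ormander's estimate $\|v\|\leq C\|\alpha\|$.

Finally we recall a family of norms used by Berndtsson and Lempert \cite{BL}. For fixed
$m>0$ and $t\in\mathbb R$ put
\begin{equation}\label{EqNorms}
\|f\|_{(t)}^2=\int_\D|f|^2e^{-\psi-m\max\{\log|z|^2-t,\,0\}}dV.
\end{equation}
Each of these is an equivalent Hilbert norm on $\Hs$. We denote the dual norms by the same
symbol.

\begin{lemma}\label{LemConvex}
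For every nonzero $\ell\in\Hs^*$, the function $t\mapsto\log\|\ell\|_{(t)}$ is convex.
\end{lemma}

\begin{proof}
This is Berndtsson's theorem \cite[Theorem 1.1]{Be}, applied as in \cite[Section 3]{BL}; we
include the approximation. The function
$\Psi(\tau,z)=\psi(z)+m\max\{\log|z|^2-\operatorname{Re}\tau,0\}$ is plurisubharmonic on
$\C\times\D$. Take $\D_\nu$ as above. By convolution we get smooth plurisubharmonic functions
$\Psi_\nu$ near $\C\times\Dc_\nu$ that decrease to $\Psi$ and do not depend on
$\operatorname{Im}\tau$. Let $\ell$ be a finite linear combination of point evaluations. By
Berndtsson's theorem, the logarithm of its norm on $A^2(\D_\nu,e^{-\Psi_\nu(\tau,\cdot)})$ is
subharmonic in $\tau$, hence convex in $t=\operatorname{Re}\tau$. These norms are at least
$\|\ell\|_{(t)}$, and they converge to it by Montel's theorem and Fatou's lemma. Since such
functionals are dense in $\Hs^*$, the lemma follows.
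\end{proof}

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmSharp}}\label{SecMain}

We consider the range of $Z_p$ at a boundary point $p$. If its codimension is infinite,
Proposition \ref{PropMass} will give the lower bound for the essential norm. If it is
finite, Proposition \ref{PropRemovable} will show that $p$ is removable.

We begin with a division lemma. It uses the Koszul complex as in H\"ormander \cite{Ho}, in
the formalism of Andersson \cite{An}. The top degree term turns out to be compact, and this
is why the exponent involves $n-1$ rather than $n$. We write $B_r=B(0,r)$.

\begin{lemma}\label{LemDivision}
Suppose that $\D\subset\ball_n$, $0<\ep<1$, and $0<r\leq1$. There is a compact operator
$Q_r$ from $\Hs$ to a Hilbert space such that each $f\in\Hs$ can be written as $f=F+Z_0h$,
where $F\in\Hs$, $h\in\Hs^n$, and
\[\|F\|\leq Cr^{1-n-\ep}\|f\|_{B_r}+C\|Q_rf\|,\qquad\|h\|\leq C_r\|f\|.\]
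Here $C$ depends only on $n$ and $\ep$, and $C_r$ is independent of $f$.
\end{lemma}

\begin{proof}
We use functions with values in the exterior algebra generated by $d\zb_1,\ldots,d\zb_n$ and
symbols $e_1,\ldots,e_n$. An element has \emph{type} $(k,q)$ if it has degree $k$ in the
$e_i$ and degree $q$ in the $d\zb_i$. Equations for $\dbar$ are solved separately for the
coefficient of each $e_{i_1}\wedge\cdots\wedge e_{i_k}$. Let $\iota$ be the antiderivation,
linear over functions, with $\iota e_i=z_i$ and $\iota\,d\zb_i=0$. Then $\iota^2=0$ and
$\iota\dbar=-\dbar\iota$, so $D=\iota+\dbar$ is an antiderivation with $D^2=0$.

On $\C^n\setminus\{0\}$ put $\sigma=|z|^{-2}\sum\zb_ie_i$. The element
$D\sigma=1+\dbar\sigma$ is even, invertible, and $D$-closed. Therefore
\[\omega=\sigma\wedge(D\sigma)^{-1}=\sum_{k=0}^{n-1}(-1)^k\sigma\wedge(\dbar\sigma)^k\]
satisfies $D\omega=1$. Fix $\chi_1\in C_0^\infty(\ball_n)$ with $0\leq\chi_1\leq 1$ and
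$\chi_1=1$ near $0$. Put $\chi(z)=\chi_1(z/r)$ and
\[\beta=(1-\chi)\omega,\qquad\gamma=1-D\beta=\chi+\dbar\chi\wedge\omega.\]
Then $\beta$ is smooth and bounded. Moreover $\gamma=\sum_{k=0}^n\gamma_k$, where $\gamma_k$
has type $(k,k)$, is supported in $B_r$, and satisfies $|\gamma_k|\leq Cr^{-2k}$. The
identity $D\gamma=0$ says that $\dbar\gamma_k+\iota\gamma_{k+1}=0$.

\emph{Construction of $F$.} Put $v_{n+1}=0$. For $k=n,\ldots,1$ we choose $v_k$ of type
$(k,k-1)$ with
\[\dbar v_k=\alpha_k:=\gamma_kf-\iota v_{k+1}.\]
This is possible because $\alpha_n$ has top degree and, for $k<n$,
\[\dbar\alpha_k=(\dbar\gamma_k)f+\iota(\gamma_{k+1}f-\iota v_{k+2})=0.\]
The same computation shows that $F=\gamma_0f-\iota v_1$ is holomorphic.

We take $v_n=Q_rf$ to be the minimal solution, which is a bounded linear function of $f$. If
$f_j\to0$ weakly in $\Hs$, then $f_j\to0$ locally uniformly. Lemmas \ref{LemLocal} and
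\ref{LemSolve}\,ii.\ then give $\|Q_rf_j\|\to0$. So $Q_r$ is compact.

For $k<n$ we take the solutions from Lemma \ref{LemSolve}\,i. Put
$X=r^{1-n-\ep}\|f\|_{B_r}+\|Q_rf\|$. For $1\leq k\leq n-1$ we have
\[\|\rho^{k-\ep}\alpha_k\|\leq Cr^{-k-\ep}\|f\|_{B_r}+C\|\rho^{k-\ep}v_{k+1}\|.\]
The first term on the right is at most $CX$. The second is at most $C\|Q_rf\|$ if $k=n-1$,
and at most $C\|\rho^{k+1-\ep}\alpha_{k+1}\|$ if $k<n-1$. By descending induction
$\|\rho^{k-\ep}\alpha_k\|\leq CX$ for all these $k$. Hence $\|v_1\|\leq CX$, which is also
true when $n=1$. This gives the estimate for $F$. Since $r\leq\rho\leq\sqrt2$, we also have
$\|v_k\|\leq C_r\|f\|$ for all $k$.

\emph{Construction of $h$.} Let $v=\sum v_k$. Then $Dv=\gamma f-F$, so $y=\beta f+v$
satisfies $Dy=f-F$. Write $y=\sum_{k=1}^ny_k$ with $y_k$ of type $(k,k-1)$. Comparing types,
we get
\[\iota y_1=f-F,\qquad\dbar y_k+\iota y_{k+1}=0\quad(1\leq k\leq n,\ y_{n+1}=0).\]
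Put $x_{n+1}=0$. For $k=n,\ldots,2$ solve $\dbar x_k=y_k-\iota x_{k+1}$ with H\"ormander's
estimate; the right side is $\dbar$-closed by the same computation as before. Then
$y_1-\iota x_2=\sum h_ie_i$ has holomorphic coefficients with $\|h_i\|\leq C_r\|f\|$, and
$\sum z_ih_i=\iota y_1=f-F$.
\end{proof}

We now remove the constant and the $\ep$ by the convexity argument of \cite{BL}, applied to
a limit of functionals.

\begin{proposition}\label{PropMass}
Suppose that $\D\subset B(p,R)$. Let $\xi_j\in\Hs$ be unit vectors such that $\xi_j\to0$
weakly and $\|Z_p^*\xi_j\|\to0$. Then
\[\liminf_{j\to\infty}\|\xi_j\|^2_{B(p,r)}\geq(r/R)^{2n-2}\quad\text{for }0<r\leq R.\]
\end{proposition}

\begin{proof}
After a translation and a dilation, $p=0$ and $R=1$. Fix $m>0$ in \eqref{EqNorms}. Let
$\ell_j(f)=\langle f,\xi_j\rangle$ and
\[k(t)=\limsup_{j\to\infty}\log\|\ell_j\|_{(t)}^2.\]
This function is finite because the norms are equivalent, and convex by Lemma
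\ref{LemConvex}. Also $k(0)=0$.

Fix $t<0$ and put $s=e^{t/2}$. Choose $f_j\in\Hs$ with $\|f_j\|_{(t)}=1$ and
\[\ell_j(f)=\|\ell_j\|_{(t)}\langle f,f_j\rangle_{(t)}\quad\text{for all }f\in\Hs.\]
Since $\|\ell_j\|_{(t)}\geq1$ and $\ell_j(f)\to0$, we have $f_j\to0$ weakly. Furthermore
$\|f_j\|_{B_s}\leq1$. Write $f_j=F_j+Z_0h_j$ by Lemma \ref{LemDivision} with radius $s$. The
sequence $h_j$ is bounded in $\Hs^n$, and $\|Q_sf_j\|\to0$. Hence, as $j\to\infty$,
\[\|\ell_j\|_{(t)}=\big|\langle F_j,\xi_j\rangle+\langle h_j,Z_0^*\xi_j\rangle\big|
\leq Cs^{1-n-\ep}+o(1).\]
As $C$ does not depend on $t$, the convex function $k(t)+(n-1+\ep)t$ is bounded above on
$(-\infty,0]$. It is therefore nondecreasing, and so it is at most $k(0)=0$ there. Letting
$\ep\to0$ we obtain $k(t)\leq-(n-1)t$ for $t\leq0$.

Now let $0<s<r$ and $t=\log s^2$. Then
\[1=|\ell_j(\xi_j)|^2\leq\|\ell_j\|_{(t)}^2\|\xi_j\|_{(t)}^2
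\leq\|\ell_j\|_{(t)}^2\big(\|\xi_j\|^2_{B_r}+(s/r)^{2m}\big).\]
Thus $\liminf_j\|\xi_j\|_{B_r}^2\geq s^{2n-2}-(s/r)^{2m}$. Let $m\to\infty$ and then $s\to r$.
\end{proof}

The next proof starts from a finite dimensional reduction familiar in Fredholm theory. Its
later steps, which combine slicing, the Ohsawa--Takegoshi theorem, and results of
Sadullaev, follow the strategy used by Pflug and Zwonek \cite{PZ} for the unweighted
Bergman kernel.

\begin{proposition}\label{PropRemovable}
Let $p\in b\D$. If the range of $Z_p$ has finite codimension in $\Hs$, then $p$ is
$\psi$-removable.
\end{proposition}

\begin{proof}
\emph{Step 1. For almost every $\lambda\in\D$, the range of $Z_\lambda$ is
$\{f\in\Hs:f(\lambda)=0\}$.}

Choose $\alpha>1$ with $(n-1)\alpha<n$. The function $e^{-\psi}$ is locally integrable off
the zero set of any nonzero element of $\Hs$. By Fubini's theorem,
$|z-\lambda|^{-2(n-1)\alpha}e^{-\psi(z)}$ is integrable near $\lambda$ for almost every
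$\lambda\in\D$. For such $\lambda$, every $f\in\Hs$ with $f(\lambda)=0$ satisfies the
hypothesis of (B).

\smallskip
\emph{Step 2. There are a ball $U$ centered at $p$, a function $g\in\Ol(U\cap\D)$, and a
constant $C$ such that every $f\in\Hs$ satisfies}
\begin{equation}\label{EqFactor}
f=g\widetilde f\ \text{ on }U\cap\D,\quad\text{where }\widetilde f\in\Ol(U)
\text{ and }\sup_U|\widetilde f|\leq C\|f\|.
\end{equation}

Write $c\cdot\eta=\sum c_k\eta_k$. By hypothesis there is $\eta=(\eta_1,\ldots,\eta_m)\in\Hs^m$,
with $m\geq1$, such that
\[Y_\lambda:\Hs^n\oplus\C^m\to\Hs,\qquad Y_\lambda(h,c)=Z_\lambda h+c\cdot\eta,\]
is onto for $\lambda=p$. Let $S$ be a bounded right inverse of $Y_p$. For $\lambda$ in a
small ball $U$ centered at $p$, the operator $S_\lambda=S(Y_\lambda S)^{-1}$ is a right
inverse of $Y_\lambda$. It is holomorphic in $\lambda$ and uniformly bounded. Let $\pi$ be
the projection onto $\C^m$. Evaluating $f=Y_\lambda S_\lambda f$ at the point $\lambda$ gives
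\begin{equation}\label{EqEval}
f(\lambda)=(\pi S_\lambda f)\cdot\eta(\lambda)\quad\text{for }f\in\Hs,\ \lambda\in U\cap\D.
\end{equation}
In particular $\eta(\lambda)\neq0$ for almost every $\lambda\in U\cap\D$.

The operator $I-S_\lambda Y_\lambda$ is a projection onto $\ker Y_\lambda$. So the range of
$N_\lambda=\pi(I-S_\lambda Y_\lambda)$ consists of those $c\in\C^m$ for which $c\cdot\eta$
is in the range of $Z_\lambda$. For $\lambda\in U\cap\D$ it is contained in
$\{c:c\cdot\eta(\lambda)=0\}$. By Step 1, it has dimension $m-1$ at some
$\lambda_0\in U\cap\D$. Choose $x_1,\ldots,x_{m-1}$ such that the vectors $N_{\lambda_0}x_i$
are linearly independent. Let $\mu(\lambda)\in\C^m$ be the vector of signed maximal minors
of the matrix with columns $N_\lambda x_i$; if $m=1$, put $\mu=1$. Then $\mu$ is holomorphic
on $U$ and not identically zero. Wherever $\mu(\lambda)\neq0$, it spans the annihilator of
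these columns. Consequently
\[\eta_k\mu_l=\eta_l\mu_k\quad\text{on }U\cap\D\text{ for all }k,l.\]

Divide $\mu$ by the greatest common divisor of the germs of its components at $p$, and
shrink $U$. The identities persist, $\mu$ is bounded, and $\{\mu=0\}$ is empty or has
codimension at least two. Off this set we have $\eta=g\mu$ with $g$ holomorphic. By Riemann's
second extension theorem, $g$ extends to $U\cap\D$. Now \eqref{EqEval} gives \eqref{EqFactor}
with $\widetilde f(\lambda)=(\pi S_\lambda f)\cdot\mu(\lambda)$.

We record a consequence. If $z\in U\cap\D$ and $\psi(z)>-\infty$, then (A) gives $f\in\Hs$
with $f(z)=1$ and $\|f\|^2\leq Ce^{-\psi(z)}$. By \eqref{EqFactor},
\begin{equation}\label{EqWeight}
e^{\psi}\leq C|g|^2\quad\text{on }U\cap\D.
\end{equation}

\smallskip
\emph{Step 3. Let $L$ be a complex line through a point $z_0\in U\cap\D$ with
$\psi(z_0)>-\infty$. Then $(L\cap U)\setminus\D$ is polar in $L$.}

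Let $\Delta$ be the disc $L\cap U$, and let $G$ be the component of $L\cap\D$ containing
$z_0$. If $\Delta\cap bG$ is polar, then $\Delta\setminus bG$ is connected, hence contained
in $G$, and we are done. Otherwise Kellogg's theorem provides a point $a\in\Delta\cap bG$
that is regular for the Dirichlet problem on $G$. The negative Green function $\Gamma$ of
$G$, normalized to have the singularity $\log|z-w|$, then satisfies $\Gamma(z_0,w)\to0$ as
$w\to a$.

The function $\psi|_G$ is subharmonic and finite on a dense set. By \eqref{EqWeight} we can
choose $w_N\in\Delta\cap G$, for $N=1,2,\ldots$, with
\[w_N\to a,\qquad g(w_N)\neq0,\qquad\Gamma(z_0,w_N)\geq-1/N.\]
By (A) on $G$ there is $f_N\in\Ol(G)$ with $f_N(z_0)=1$ and
\[\int_G|f_N|^2e^{-\psi}\leq\int_G|f_N|^2e^{-\psi-2N\Gamma(\cdot,w_N)}\leq Ce^{2-\psi(z_0)}.\]
Since the middle integral is finite, $f_N$ vanishes to order at least $N$ at $w_N$. Set
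$f_N=0$ on the other components of $L\cap\D$. Using (A) again, extend these functions to a
bounded sequence $F_N\in\Hs$. The functions $\widetilde F_N|_\Delta$ are uniformly bounded
and vanish to order at least $N$ at $w_N$. The points $w_N$ stay in a compact subset of
$\Delta$, so $\widetilde F_N(z_0)\to0$ by the Schwarz lemma. This contradicts
$g(z_0)\widetilde F_N(z_0)=1$.

\smallskip
\emph{Step 4. The complement of $\D$ is pluripolar near $p$.}

For $n=1$ this is Step 3, so let $n\geq2$. Choose unitary coordinates centered at $p$ such
that the $z_n$-axis contains a point of $U\cap\D$ where $\psi>-\infty$. A polar set has zero
length, so by Step 3 there are arbitrarily small circles about $0$ in this axis that lie in
$\D$. Hence there are a polydisc $P'$ about $0\in\C^{n-1}$ and $0<s_1<s_2$ with
\[W=P'\times\{|z_n|<s_2\}\subset U,\qquad P'\times\{s_1<|z_n|<s_2\}\subset\D.\]
Since $\psi>-\infty$ almost everywhere, Step 3 shows that for almost every $z'\in P'$ the
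fiber of $W\setminus\D$ over $z'$ is a compact polar set. In particular $W\setminus\D$ has
measure zero, so it is contained in $b\D$.

As $\D$ is a domain of holomorphy, some $f\in\Ol(\D)$ is unbounded near every boundary
point. The Laurent expansion in $z_n$ on the annulus gives $f=f_++f_-$, with $f_+\in\Ol(W)$
and $f_-$ holomorphic on $P'\times\{|z_n|>s_1\}$. For almost every $z'$, the difference
$f-f_+$ continues $f_-(z',\cdot)$ to the complement of a compact polar set. We apply (C) on
the product of $P'$ and a disc in $\{|z_n|>s_1\}$. It yields an extension $\widehat f_-$ of
$f_-$ to $(P'\times\C)\setminus E$, where $E$ is relatively closed and pluripolar.

Almost every fiber of $E$ is polar, and closed polar sets do not separate planar domains.
So the identity $f=f_++\widehat f_-$ holds on almost every fiber of $(W\cap\D)\setminus E$,
and by continuity on all of this set. Therefore $f$ is bounded near each point of
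$W\setminus E$. It follows that $W\setminus\D\subset E$.

\smallskip
To finish, shrink $U$ so that $U\setminus\D$ is pluripolar. By \eqref{EqWeight}, $g$ does not
vanish on any open set. So $(U\setminus\D)\cup\{g=0\}$ is a relatively closed pluripolar
subset of $U$. Off this set, $\psi-\log|g|^2$ is plurisubharmonic and, again by
\eqref{EqWeight}, bounded above. It extends to a plurisubharmonic function $u$ on $U$. The
plurisubharmonic functions $\psi$ and $u+\log|g|^2$ agree almost everywhere on $U\cap\D$,
hence everywhere.
\end{proof}

\begin{corollary}\label{CorWeyl}
If $p\in b_\psi\D$, then there is an orthonormal sequence $\xi_j\in\Hs$ with
$\|Z_p^*\xi_j\|\to0$.
\end{corollary}

\begin{proof}
By Proposition \ref{PropRemovable}, the range of $Z_pZ_p^*$ has infinite codimension. Hence
$0$ is in the essential spectrum of this self-adjoint operator, and Weyl's criterion gives
the sequence.
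\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Suppose that $p$ is $\psi$-removable, with $U,u,g$ as in the definition. For $f\in\Hs$, the
quotient $f/g$ is holomorphic off the relatively closed pluripolar set
$(U\setminus\D)\cup\{g=0\}$, and $|f/g|^2e^{-u}=|f|^2e^{-\psi}$ almost everywhere on $U$.
Since $u$ is locally bounded above, $f/g$ is locally square integrable on $U$. So it extends
to a function $\widetilde f\in\Ol(U)$. If $f_j\to0$ weakly in $\Hs$, then the
$\widetilde f_j$ are locally uniformly bounded and tend to zero on a dense set. Hence they
tend to zero locally uniformly. By Lemma \ref{LemLocal}, $\|f_j\|_{B(p,r)}\to0$ whenever
$B(p,r)\Subset U$. This proves i.

If $p$ is not $\psi$-removable, take $\xi_j$ from Corollary \ref{CorWeyl}. Since $\xi_j\to0$
weakly, Proposition \ref{PropMass} gives
\[\big\|T_{\one_{B(p,r)}}\big\|_e\geq\limsup_{j\to\infty}
\big\langle T_{\one_{B(p,r)}}\xi_j,\xi_j\big\rangle
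=\limsup_{j\to\infty}\|\xi_j\|_{B(p,r)}^2\geq(r/R)^{2n-2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Conditions i.\ and ii.\ are equivalent by Lemma \ref{LemMult}. Condition ii.\ is unchanged
when $h$ is replaced by a comparable weight, so we may take $h=e^{-\psi}$.

Suppose that $\phi(p)\neq0$ for some $p\in b_\psi\D$. Then
$M_\phi^*M_\phi\geq cT_{\one_{B(p,r)}}\geq0$ for some $c,r>0$. By Theorem
\ref{ThmSharp}\,ii., $M_\phi$ is not compact.

Conversely, suppose that $\phi=0$ on $b_\psi\D$, and let $f_j\to0$ weakly with
$\|f_j\|\leq1$. For $\ep>0$, the compact set $K=\{z\in\Dc:|\phi(z)|\geq\ep\}$ consists of
interior points and $\psi$-removable points. By Lemma \ref{LemLocal} and Theorem
\ref{ThmSharp}\,i., it is covered by finitely many balls $B$ with $\|f_j\|_B\to0$. Hence
$\limsup_j\|\phi f_j\|\leq\ep$. As $\ep$ is arbitrary, $M_\phi$ is compact.
\end{proof}

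\begin{proof}[Proof of Corollary \ref{CorDist}]
Part i.\ is the case $\psi=0$ of Theorem \ref{ThmMain}, since one can take $u=0$ and $g=1$.
For ii.\ we must identify the $\psi$-removable points for $\psi=-\kappa\log\delta$.

Suppose that $U\setminus\D=\{s=0\}$, where $U$ is a ball centered at $p$ and $s\in\Ol(U)$.
After shrinking $U$ we have $|s|\leq C\delta$ on $U\cap\D$. For an integer $N\geq\kappa/2$,
the function $u=\psi+N\log|s|^2$ is bounded above, so it extends plurisubharmonically to $U$.
Thus $p$ is $\psi$-removable, with $g=s^{-N}$.

Conversely, let $p$ be $\psi$-removable. For $f\in\Hs$ let $\widetilde f\in\Ol(U)$ be the
extension of $f/g$ from the proof of Theorem \ref{ThmSharp}. The constant $1$ belongs to
$\Hs$, and $s=\widetilde1$ has no zeros in $U\cap\D$. Let $a\in U\setminus\D$. Since
$\delta(z)\leq|z-a|$ and $\kappa>0$, we have
\[\int_\D|z-a|^{-2(n-1)\alpha-2}\delta^\kappa\,dV<\infty\]
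for $\alpha>1$ close to $1$. By (B), $1=\sum(z_i-a_i)h_i$ with $h_i\in\Hs$. Then
$s=\sum(z_i-a_i)\widetilde h_i$ on $U$, so $s(a)=0$. Therefore $U\setminus\D=\{s=0\}$.
\end{proof}

\section{Proof of Theorem \ref{ThmConverse}}\label{SecConverse}

All spaces in this section are unweighted. The operator $T_{\one_V}$ is compact exactly when
the restriction map $A^2(\D)\to A^2(V)$ is compact. We will also use the following
observation. If $U\not\subset\D$ is open and connected and $V$ is a component of $U\cap\D$,
then $U\cap bV$ is a nonempty subset of $b\D$.

\begin{proof}[Proof of Theorem \ref{ThmConverse}]
Assume i., let $U$ and $V$ be as in ii., and choose $p\in U\cap bV$. We may suppose that
$p=0$ and $\D\subset\ball_n$. The domain $V$ is pseudoconvex. Its complement contains that of
$\D$, so it is not pluripolar near $0$. By Corollary \ref{CorWeyl} on $V$, there is an
orthonormal sequence $\xi_j\in A^2(V)$ with $\|Z_0^*\xi_j\|\to0$.

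Choose $0<r\leq1$ with $B_r\Subset U$, and let $\gamma$ be as in the proof of Lemma
\ref{LemDivision}. Since $V$ is relatively closed in $U\cap\D$, the form $\gamma\xi_j$,
extended by zero, is smooth and $D$-closed on $\D$. We can therefore carry out the
construction of $F$ in that proof on $\D$, and the construction of $h$ on $V$. This gives
bounded sequences $F_j\in A^2(\D)$ and $h_j\in A^2(V)^n$ with $\xi_j=F_j+Z_0h_j$ on $V$. Hence
\[\langle F_j,\xi_j\rangle_{L^2(V)}=1-\langle h_j,Z_0^*\xi_j\rangle\to1.\]
As $\xi_j\to0$ weakly, the sequence $F_j|_V$ has no convergent subsequence. This proves ii.

Now assume that i.\ fails. If $\D$ is pseudoconvex, then ii.\ fails by Theorem
\ref{ThmSharp}\,i. Otherwise $\D$ is not a domain of holomorphy. So there are a connected
open set $G\not\subset\D$ and a component $G_0$ of $G\cap\D$ such that $f|_{G_0}$ extends
holomorphically to $G$ for every $f\in\Ol(\D)$. The extension map $A^2(\D)\to\Ol(G)$ is
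continuous by the closed graph theorem. Take a ball $U\Subset G$ centered at a point of
$G\cap bG_0$, and a component $V$ of $U\cap\D$ contained in $G_0$. By Montel's theorem the
restriction map to $V$ is compact, so ii.\ fails.

Finally, i.\ implies a positive answer to Question \ref{Q1} by Corollary \ref{CorDist}.
Suppose that $\D$ is locally connected at the boundary and that ii.\ fails for $U$ and $V$.
Choose $p\in U\cap bV$ and a neighborhood $W\subset U$ of $p$ with $W\cap\D$ connected. Then
$W\cap\D\subset V$. Let $\phi$ be continuous and supported in $W$, with $0\leq\phi\leq1$ and
$\phi(p)=1$. Since $0\leq T_\phi\leq T_{\one_V}$, the operator $T_\phi$ is compact. So
Question \ref{Q1} has a negative answer on $\D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. Andersson, \emph{Integral representation with weights I},
Math. Ann. \textbf{326} (2003), 1--18.

\bibitem{ACM} S. Axler, J. B. Conway, and G. McDonald, \emph{Toeplitz operators on Bergman
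spaces}, Canad. J. Math. \textbf{34} (1982), 466--483.

\bibitem{Be} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic
fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem
with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem{COT} W. Chen, H. Ouyang, and X. Tang, \emph{Toeplitz operators on Bergman spaces of
bounded domains with bounded intrinsic geometry}, arXiv:2612.14332.

\bibitem{Ho} L. H\"ormander, \emph{Generators for some rings of analytic functions},
Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{Nadel} A. M. Nadel, \emph{Multiplier ideal sheaves and K\"ahler--Einstein metrics of
positive scalar curvature}, Ann. of Math. (2) \textbf{132} (1990), 549--596.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic
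functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{PZ} P. Pflug and W. Zwonek, \emph{$L^2_h$-domains of holomorphy and the Bergman
kernel}, Studia Math. \textbf{151} (2002), 99--108.

\bibitem{RS} T. M. Rodriguez and S. \c{S}ahuto\u{g}lu, \emph{Compactness of Toeplitz operators
with continuous symbols on pseudoconvex domains in $\mathbb{C}^n$}, arXiv:2302.05013.

\bibitem{SC} A. S. Sadullaev and E. M. Chirka, \emph{On continuation of functions with polar
singularities}, Math. USSR-Sb. \textbf{60} (1988), 377--384.

\bibitem{Sk} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux
d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{5} (1972), 545--579.

\bibitem{Straube} E. J. Straube, \emph{Lectures on the $L^2$-Sobolev theory of the
$\overline{\partial}$-Neumann problem}, European Mathematical Society, Z\"urich, 2010.

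\bibitem{Yuan} Y. Yuan, \emph{Pseudoconvex domains in complex Euclidean space with
finite-dimensional Bergman spaces}, arXiv:2610.21749.

\end{thebibliography}
\end{document}
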